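# An elementary proof that compact hyperbolic almost complex manifolds have finitely many automorphisms

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kruglikov and Overholt proved that a closed Kobayashi hyperbolic almost complex manifold has a finite automorphism group. We prove this using only a Euclidean embedding, one integration by parts on a circle, the Arzelà–Ascoli theorem and the flow of a $C^1$ vector field. The proof needs no Lie group theorem, no existence theorem for pseudoholomorphic discs and no quoted elliptic estimate. The same integration by parts gives their almost complex version of Brody's theorem.

## 1. Introduction

Let $(M,J)$ be a connected smooth almost complex manifold. A $C^1$ map between almost complex manifolds is *pseudoholomorphic* if its differential intertwines the two structures. A *disc* is a pseudoholomorphic map from the unit disc $\mathbb D$ to $M$. An *entire curve* is a pseudoholomorphic map $\mathbb C\to M$. Section 5 shows that both are automatically smooth, so it does not matter whether they are required to be $C^1$ or $C^\infty$.

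Let $d$ be the distance of the Poincaré metric $|dz|/(1-|z|^2)$. The *Kobayashi pseudodistance* $d_M(p,q)$ is the infimum of $\sum d(z_j,w_j)$ over all finite chains of discs $f_1,\dots,f_l$ with
$$f_1(z_1)=p,\qquad f_j(w_j)=f_{j+1}(z_{j+1}),\qquad f_l(w_l)=q.$$
The manifold is *hyperbolic* if $d_M$ separates points. In that case every entire curve $f$ is constant, because the discs $z\mapsto f(Rz)$ give $d_M(f(0),f(a))\le d(0,a/R)\to0$ as $R\to\infty$.

Our main subject is Theorem 4 of Kruglikov and Overholt [KO], whose proof there rests on their Theorems 1–3. The integrable case is due to Kobayashi [Ko1].

**Theorem A.** *Let $M$ be compact and without boundary. Suppose that every entire curve in $M$ is constant, as is the case when $M$ is hyperbolic. Then the group $G$ of pseudoholomorphic $C^1$ diffeomorphisms of $M$ is finite. In particular, so is its subgroup of smooth automorphisms.*

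We also prove their other principal result [KO, Theorem 2], which extends Brody's theorem [Br]. We write $z=x+iy$, and subscripts $x,y$ denote partial derivatives.

**Theorem B.** *Fix a continuous norm on $TM$ and consider the following conditions.*

1. *There is a constant $C$ such that $|f_x(0)|\le C$ for all discs $f$.*
2. *There is a constant $C$ such that $|f_x(z)|\le C/(1-|z|^2)$ for all discs $f$ and all $z\in\mathbb D$.*
3. *$M$ is hyperbolic.*
4. *Every entire curve in $M$ is constant.*

*Then $(1)\Leftrightarrow(2)\Rightarrow(3)\Rightarrow(4)$. If $M$ is compact, possibly with boundary, all four conditions are equivalent.*

### Previous proofs

The proof of Theorem A in [KO] shows that the automorphism group is a compact Lie group of dimension zero. It uses:

- the theorem of Boothby, Kobayashi and Wang [BKW] that this group is a Lie group in the $C^3$ topology;
- the Nijenhuis–Woolf existence theorem for families of discs [NW];
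- Gromov's Schwarz lemma, through Theorem B;
- the van Dantzig–van der Waerden theorem on isometry groups;
- almost complex structures on iterated jet spaces, and a hyperbolicity theorem for fibrations.

As remarked in [KO], higher-order Schwarz estimates can replace the jet spaces. This gives the shortest earlier proof I know. It still needs the Lie group theorem, the existence of discs and estimates for higher derivatives. Even in the integrable case, the usual proof quotes the Lie group theorem of Bochner and Montgomery; see [BKLV, Theorem 4.1]. Kobayashi also wrote on almost complex hyperbolicity in [Ko2], which I have not been able to consult.

Debalme [De] gave a simpler proof of Theorem B. It uses Sikorav's elliptic estimates [Si], a construction of discs through nearby points, and Brody's reparametrization lemma. Ivashkovich and Rosay [IR, §1.d] gave quick proofs of the regularity theory for discs, using a distributional formula for $\Delta u$ and the regularity theory of the Laplacian.

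### What is new

The theorems are known. The contribution is a proof of Theorem A that uses none of the five ingredients listed above. It rests on three points.

- A formula on circles gives $C^1$ compactness for inhomogeneous Cauchy–Riemann systems with Hölder coefficients, in any dimension (Lemma 2). This is the only estimate used, and we prove it in full.
- We rescale the automorphisms themselves, so no discs have to be constructed.
- We divide $\varphi-\mathrm{id}$ by its $C^1$ norm. The same lemma then produces a nonzero infinitesimal automorphism, with no Lie theory and no second derivatives of $\varphi$.

Sections 2 and 3 contain the whole proof of Theorem A. Section 4 deduces Theorem B from the same lemma by a standard rescaling. Section 5 serves only to reconcile the $C^1$ and $C^\infty$ conventions. An independent appendix proves the foundational Theorem 1 of [KO], which we do not need.

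Several underlying ideas are classical. Lemma 1 is a form of the Cauchy–Pompeiu formula, and freezing coefficients goes back to Korn and Schauder. Rescaling at a point of maximal derivative is the method of Brody [Br] and Zalcman [Za]. Normalized differences of transformations were used to produce vector fields by H. Cartan [Ca] and by Bochner and Montgomery [BM]. The passage from a vector field to an entire curve is as in [Ko1, KO].

## 2. The compactness lemma

Let $V$ be a finite-dimensional Euclidean space, and write $\langle g\rangle=\frac1{2\pi}\int_0^{2\pi}g\,d\theta$. If $B$ is a linear map with $B^2=-1$, then $e^{\theta B}=\cos\theta+B\sin\theta$.

**Lemma 1.** *Let $B\in\operatorname{End}V$ satisfy $B^2=-1$. Let $w$ be a $V$-valued $C^1$ map defined near $\{|z|\le r\}\subset\mathbb C$, and put $E=w_y-Bw_x$. Then*
$$
w_x(0)=\frac1r\big\langle e^{-\theta B}w(re^{i\theta})\big\rangle+\frac12BE(0)-B\int_0^r\big\langle e^{-2\theta B}\big(E(\rho e^{i\theta})-E(0)\big)\big\rangle\frac{d\rho}{\rho},
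$$
*where the integral is improper at $0$.*

*Proof.* Put $a(\rho)=\langle e^{-\theta B}w(\rho e^{i\theta})\rangle$. In polar coordinates,
$$w_\rho+\rho^{-1}Bw_\theta=e^{-\theta B}(w_x+Bw_y)=e^{-\theta B}BE.$$
Multiply by $e^{-\theta B}$ and average over $\theta$. Integration by parts gives $\langle e^{-\theta B}Bw_\theta\rangle=-a$. Since $\langle e^{-2\theta B}\rangle=0$, we get
$$\rho\,(a/\rho)'=a'-a/\rho=B\big\langle e^{-2\theta B}\big(E(\rho e^{i\theta})-E(0)\big)\big\rangle .$$
As $\rho\to0$, the first-order Taylor expansion of $w$ gives
$$a(\rho)/\rho\to\tfrac12(w_x-Bw_y)(0)=w_x(0)-\tfrac12BE(0).$$
Integrating $(a/\rho)'$ from $0$ to $r$ proves the formula. ∎

Below, the $C^{0,\alpha}$ norm is the supremum norm plus the $\alpha$-Hölder constant. Sections 3 and 4 use only the Lipschitz case $\alpha=1$.

**Lemma 2.** *Fix an open ball $\Omega\subset\mathbb R^{2n}$, an exponent $0<\alpha\le1$ and a constant $K$. Consider all $C^1$ maps $u:\Omega\to V$ with $|u|,|du|\le K$ that satisfy some equation*
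$$du\circ A-B\circ du=F,\qquad A^2=-1,\quad B^2=-1,$$
*where $A,B,F$ are matrix functions on $\Omega$ of $C^{0,\alpha}$ norm at most $K$. These functions may depend on $u$.*

*On each compact subset of $\Omega$, the differentials $du$ are uniformly Hölder with exponent $\alpha^2/2$. Consequently, every sequence of such maps has a subsequence converging in $C^1_{\rm loc}$.*

*Proof.* Let $p$ lie in the compact subset and let $|v|=1$. All constants below depend only on $K$, $\alpha$, $\Omega$ and the subset. Apply Lemma 1, with the constant matrix $B(p)$, to
$$w(x+iy)=u(q),\qquad q=p+xv+yA(p)v.$$
By the equation at $q$,
$$E(z)=F(q)v+du_q\big((A(p)-A(q))v\big)+\big(B(q)-B(p)\big)du_q(v).$$
Thus $E(0)=F(p)v$ and $E(z)-E(0)=O(|z|^\alpha)$. For all $r$ up to some fixed $r_0\in(0,1]$, we obtain
$$
du_p(v)=\frac1r\big\langle e^{-\theta B(p)}\,u\big(p+re^{\theta A(p)}v\big)\big\rangle+\frac12B(p)F(p)v+O(r^\alpha).
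$$
Both the average and $B(p)F(p)v$ are $\alpha$-Hölder in $p$, uniformly in $r$. Hence
$$|du_p-du_{p'}|\le C\big(|p-p'|^\alpha/r+r^\alpha\big).$$
Take $r=|p-p'|^{\alpha/2}$ if this is at most $r_0$, and use $|du|\le K$ otherwise. This proves the Hölder bound. The last assertion follows from the Arzelà–Ascoli theorem. ∎

## 3. Proof of Theorem A

To avoid charts in the target, embed $M$ in some $\mathbb R^m\subset V=\mathbb C^m$ and give it the induced metric. Let $P_p$ be the orthogonal projection of $\mathbb R^m$ onto $T_pM$. The complex $m\times m$ matrix
$$J(p)=J_pP_p+i(1-P_p)$$
has square $-1$ and agrees with $J_p$ on $T_pM$. Extend $p\mapsto J(p)$ to a smooth map $V\to\operatorname{End}V$, with no condition off $M$. Then
$$
J(q)-J(p)=H(p,q)[q-p],\qquad\text{where } H(p,q)=\int_0^1dJ_{p+t(q-p)}\,dt. \tag{3.1}
$$

### Step 1. The differentials of the elements of $G$ are uniformly bounded.

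Suppose not. Choose $\varphi_k\in G$ and $p_k\in M$ with
$$L_k=|d\varphi_k(p_k)|=\max_M|d\varphi_k|\to\infty,\qquad p_k\to p.$$
Take coordinates in $\mathbb C^n$ centred at $p$, in which the matrix $A$ of the almost complex structure satisfies $A(0)=i$. The maps
$$u_k(z)=\varphi_k(p_k+z/L_k)\in M\subset V$$
are defined on balls exhausting $\mathbb C^n$. The coordinate metric and the metric of $M$ are comparable near $p$. So, for some $c>0$, we have $|du_k|\le1/c$ and $|du_k(0)|\ge c$. Moreover,
$$du_k\circ A(p_k+z/L_k)=J(u_k)\circ du_k,$$
and the coefficients are uniformly bounded and uniformly Lipschitz.

By Lemma 2 and a diagonal argument, a subsequence converges in $C^1_{\rm loc}$ to a map $u:\mathbb C^n\to M$. It satisfies $du\circ i=J(u)\circ du$ and $du_0\ne0$. Choose $v$ with $du_0(v)\neq0$. Then $\zeta\mapsto u(\zeta v)$ is a nonconstant entire curve, a contradiction.

### Step 2. If $G$ is infinite, there is a nonzero infinitesimal automorphism.

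By Step 1 and Arzelà–Ascoli, some sequence of distinct elements $g_k\in G$ converges uniformly. Put $\varphi_k=g_{k+1}\circ g_k^{-1}$. Then $\varphi_k\ne\mathrm{id}$ and
$$\max|\varphi_k-\mathrm{id}|=\max|g_{k+1}-g_k|\to0.$$
Using the norm $\|u\|=\max|u|+\max|du|$ on $C^1(M,\mathbb R^m)$, set
$$\varepsilon_k=\|\varphi_k-\mathrm{id}\|,\qquad \xi_k=(\varphi_k-\mathrm{id})/\varepsilon_k .$$
For $v\in T_pM$ we have $d\varphi_k(Jv)=J(\varphi_k(p))\,d\varphi_k(v)$. Together with (3.1), this gives
$$
d\xi_k(Jv)-J(\varphi_k(p))\,d\xi_k(v)=\frac{J(\varphi_k(p))-J(p)}{\varepsilon_k}\,v=H(p,\varphi_k(p))[\xi_k(p)]\,v. \tag{3.2}
$$

The maps $\varphi_k$ are uniformly Lipschitz by Step 1, and $\|\xi_k\|=1$. So in any relatively compact coordinate ball, (3.2) is an equation as in Lemma 2, with $\alpha=1$ and with $K$ independent of $k$. Cover $M$ by finitely many such balls. A subsequence of $\xi_k$ then converges in $C^1(M,\mathbb R^m)$ to a map $\xi$ with $\|\xi\|=1$.

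For $q\in M$, the component of $q-p$ normal to $T_pM$ is $O(|q-p|^2)$. The normal component of $\xi_k(p)$ is therefore $O(|\varphi_k(p)-p|)$, which tends to $0$. Thus $\xi$ is a nonzero $C^1$ tangent vector field. Passing to the limit in (3.2) gives
$$
d\xi(Jv)=J\,d\xi(v)+dJ(\xi)\,v\qquad(v\in TM). \tag{3.3}
$$

### Step 3. Such a field gives a nonconstant entire curve.

Since $M$ is closed, $\xi$ has a complete $C^1$ flow $\Phi_t$. We check that this flow preserves $J$. For $v\in T_pM$, the vector $X_v(t)=d\Phi_t(v)\in\mathbb R^m$ satisfies the variational equation $X_v'=d\xi(X_v)$. Consider the tangent vector $W=X_{Jv}-J(\Phi_t(p))X_v$. By (3.3),
$$W'=d\xi(X_{Jv})-dJ(\xi)X_v-J\,d\xi(X_v)=d\xi(W).$$
Since $W(0)=0$, we have $W\equiv0$. So every $\Phi_t$ is pseudoholomorphic.

Let $\gamma:\mathbb R\to M$ be an integral curve of $J\xi$ starting at a point where $\xi\ne0$, and put
$$f(x+iy)=\Phi_x(\gamma(y)).$$
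The identity $\Phi_{x+s}=\Phi_x\circ\Phi_s$ gives $f_x=d\Phi_x\big(\xi(\gamma(y))\big)$. Hence
$$f_y=d\Phi_x\big(J\xi(\gamma(y))\big)=Jf_x .$$
Thus $f$ is an entire curve with $f_x(0)\ne0$. This contradicts the hypothesis, so $G$ is finite. ∎

## 4. Proof of Theorem B

The implication $(2)\Rightarrow(1)$ is trivial, and $(3)\Rightarrow(4)$ was shown in the introduction.

Assume (1). Precomposing with automorphisms of $\mathbb D$ gives $|df_z(v)|\le C|v|/(1-|z|^2)$ for every disc $f$, which proves (2). Integrating along Poincaré geodesics and summing over chains shows that the length distance of the given norm is at most $C\,d_M$. This proves (3).

Now let $M$ be compact and embed it as in Section 3. All continuous norms on $TM$ are comparable, so we may use the Euclidean one. Suppose (1) fails, and take discs $f_k$ with $|df_k(0)|\to\infty$. Replacing $f_k(z)$ by $f_k(z/2)$, we may assume they are defined near $\overline{\mathbb D}$.

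Let $z_k$ maximize $(1-|z|)|df_k(z)|$ on $\overline{\mathbb D}$. Put $L_k=|df_k(z_k)|$ and $R_k=(1-|z_k|)L_k$, so that $R_k\ge|df_k(0)|\to\infty$. By maximality, the maps
$$u_k(z)=f_k(z_k+z/L_k)$$
satisfy $|du_k|\le2$ for $|z|\le R_k/2$. Also $|du_k(0)|=1$. Apply Lemma 2 with $A=i$, $B=J(u_k)$ and $F=0$. A subsequence converges in $C^1_{\rm loc}(\mathbb C)$ to an entire curve $u$ with $|du(0)|=1$. Hence (4) fails. ∎

**Remark.** With $C^1$ maps, the same proofs give Theorem A for $J$ of class $C^{1,\alpha}$ and Theorem B for $J$ of class $C^{0,\alpha}$. One uses Lemma 2 with that exponent $\alpha$.

## 5. Pseudoholomorphic curves of class $C^1$ are smooth

This fact is classical [NW, Si]. We derive it from Lemmas 1 and 2, so that no elliptic theory is quoted under either convention. The proposition applies to curves in $M$ through a chart, or through the embedding of Section 3.

**Proposition.** *Let $J:V\to\operatorname{End}V$ be smooth. Let $u$ be a $C^1$ map from an open subset of $\mathbb C$ to $V$, with $J(u)^2=-1$ and $u_y=J(u)u_x$. Then $u$ is smooth.*

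*Proof.* We first show that $u$ is $C^2$. After translating and rescaling, we may assume that $u$ is defined near $\{|z|\le3\}$ and work near $0$. By Lemma 2, $u_x$ is $\frac12$-Hölder on $\{|z|\le2\}$.

For $0<h<1$, put $w(z)=(u(z+h)-u(z))/h$. By (3.1), on $\overline{\mathbb D}$ we have
$$
w_y-J(u(z+h))\,w_x=Tw,\qquad T(z)b=H\big(u(z),u(z+h)\big)[b]\,u_x(z). \tag{5.1}
$$
Both $\sup|w|$ and the $C^{0,1/2}$ norm of $T$ are bounded independently of $h$.

Let $S=\max_{\overline{\mathbb D}}(1-|z|)|dw(z)|$. Fix $z\in\mathbb D$ and $0<t\le\frac12$, and put $\delta=1-|z|$ and $r=t\delta$. On the disc of radius $r$ about $z$ we have $|dw|\le2S/\delta$. Apply Lemma 1 to $\zeta\mapsto w(z+\zeta)$ with $B=J(u(z+h))$. By (5.1),
$$|E(0)|\le C,\qquad |E(\zeta)-E(0)|\le C\big(|\zeta|S/\delta+|\zeta|^{1/2}\big).$$
Since $w_y(z)=Bw_x(z)+E(0)$, the lemma gives $|dw(z)|\le C'(1/r+tS)$, with $C'$ independent of $h$, $z$ and $t$. Multiplying by $\delta\le 1$ and maximizing over $z$, we find
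$$S\le C'/t+C'tS.$$
Fixing $t$ with $C't\le\frac12$ bounds $S$ independently of $h$.

Lemma 2 with $\alpha=\frac12$ now applies to (5.1) on $\{|z|<\frac12\}$. So $w$ converges there in $C^1_{\rm loc}$ along some sequence $h\to0$. The limit is $u_x$. Hence $u_x$ and $u_y=J(u)u_x$ are $C^1$, and $u$ is $C^2$.

We finish with the standard lift to the tangent bundle. The $C^1$ map $U=(u,u_x)$ satisfies $U_y=\widehat J(U)U_x$, where
$$\widehat J(p,b)=\begin{pmatrix}J(p)&0\\ dJ_p(b)&J(p)\end{pmatrix}.$$
Differentiating $J(u)^2=-1$ in $x$ shows that $\widehat J(U)^2=-1$. So $U$ again satisfies the hypotheses of the proposition. If all maps satisfying these hypotheses are $C^k$, then $U$ is $C^k$, and therefore $u$ is $C^{k+1}$. Induction completes the proof. ∎

## Appendix. Finiteness and continuity of $d_M$

For completeness we prove [KO, Theorem 1], which was not used above. The method is the implicit function argument of [Si, De], with Fourier series in place of the Cauchy–Green operator, followed by Barth's argument [Ba]. We use three standard facts about Sobolev spaces on a plane disc: $H^3\subset C^1$, the space $H^2$ is a Banach algebra, and composition with a smooth function is a smooth map of $H^2$.

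**Theorem.** *On a connected almost complex manifold without boundary, $d_M$ is finite and continuous. If it is a distance, it induces the manifold topology.*

*Proof.* Fix $p\in M$ and $0<a<1$. We show that for every $q$ near $p$ there is a disc $u$ with $u(0)=p$ and $u(a)=q$.

Choose coordinates with $p=0\in\mathbb C^n$ and $J(0)=i$. Let $Q:\mathbb C^n\to\operatorname{End}_{\mathbb R}\mathbb C^n$ be smooth and equal to $J-i$ near $0$. Let $\chi$ be a smooth cutoff with compact support in $2\mathbb D$ and equal to $1$ on $\mathbb D$.

Put $\mathbb T^2=\mathbb R^2/2\pi\mathbb Z^2$. For $g=\sum g_{jk}e^{i(jx+ky)}\in H^2(\mathbb T^2,\mathbb C^n)$, define
$$Rg=g_{00}\,y+\sum_{(j,k)\ne(0,0)}\frac{g_{jk}}{j+ik}\,e^{i(jx+ky)},$$
$$u_{g,q}(z)=Rg(z)-Rg(0)+\frac za\big(q-Rg(a)+Rg(0)\big).$$
By Parseval's identity, $(g,q)\mapsto u=u_{g,q}$ is a bounded linear map into $H^3(2\mathbb D)$. It satisfies $u_y-iu_x=g$, $u(0)=0$ and $u(a)=q$.

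The map $(g,q)\mapsto\chi\,Q(u)u_x\in H^2(\mathbb T^2,\mathbb C^n)$ is smooth. It vanishes at $(0,0)$ together with its derivative, because $Q(0)=0$. By the implicit function theorem, the equation $g=\chi\,Q(u)u_x$ has a solution for every small $q$, and this solution tends to $0$ with $q$. For small $q$ we then have $u_y=J(u)u_x$ on $\mathbb D$, as required.

Since $a$ was arbitrary, $d_M(p,q)\to0$ as $q\to p$. The triangle inequality and connectedness now give finiteness and continuity.

Finally, suppose that $d_M$ is a distance, and let $N$ be a closed coordinate ball about $p$. By continuity, $\delta=\min_{\partial N}d_M(p,\cdot)$ is positive. In any chain from $p$ to a point outside $N$, the images of the Poincaré geodesic segments form a path that meets $\partial N$. The chain therefore has length at least $\delta$. Hence $N$ contains the open $d_M$-ball of radius $\delta$ about $p$, and the two topologies agree. ∎
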